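# Cactus groups contain all right-angled Coxeter groups and are complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellingeri, Chemin and Lebed proved that the cactus group $J_n$ contains the twin group and its higher-leaf analogues, and that $J_n$ and the pure cactus group $PJ_n$ are centreless for $n\ge4$. We strengthen both theorems. Every finitely generated right-angled Coxeter group is an undistorted subgroup of a cactus group, which answers their question. For $n\ge5$, every automorphism of $J_n$ is inner and $\operatorname{Out}(PJ_n)\cong S_{n+1}$.

## 1. Introduction

The cactus group $J_n$ is generated by involutions $s_{p,q}$, $1\le p<q\le n$. Generators with disjoint intervals commute, and
$$s_{p,q}s_{m,r}=s_{p+q-r,\,p+q-m}\,s_{p,q}\qquad\text{if }[m,r]\subset[p,q].$$
Sending $s_{p,q}$ to the reversal of $[p,q]$ defines a surjection $J_n\to S_n$ with kernel $PJ_n$.

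The group $PJ_n$ is the fundamental group of $\overline M_{0,n+1}(\mathbb R)$. The orbifold fundamental group of $\overline M_{0,n+1}(\mathbb R)/S_{n+1}$ is Henriques's *big cactus group* $\widehat J_{n+1}$ [H]. It is an extension
$$1\to PJ_n\to\widehat J_{n+1}\xrightarrow{\ \pi\ }S_{n+1}\to1,\qquad\text{with } J_n=\pi^{-1}(S_n).$$

All right-angled Artin and Coxeter groups below are finitely generated.

### Previous results

*Subgroups.* Bellingeri, Chemin and Lebed [BCL, Theorem A] showed that the generators $s_{p,q}$ with $i\le q-p+1\le j$ generate a subgroup with the expected presentation. For $i=j$ this is a right-angled Coxeter group, and for $i=j=2$ it is the twin group. They observed that every right-angled Coxeter group on at most five generators embeds in a cactus group, except possibly the pentagon group. They asked whether all right-angled Coxeter groups do [BCL, end of §3].

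Since then, the finite subgroups of $J_n$ have been classified by Junseok Kim and independently by Marashdeh (see [K]). The maximal rank of a free abelian subgroup was found by Jan Kim and Junseok Kim [KK].

*Centres.* The groups $J_n$ ($n\ge3$) and $PJ_n$ ($n\ge4$) are centreless [BCL, Theorem D], so they embed in their automorphism groups. Genevois [G] proved that for $n\ge4$ they are acylindrically hyperbolic, and that $J_n$ has no non-trivial finite normal subgroup.

To my knowledge, the embedding question has remained open, and the automorphism groups have not been determined for any $n\ge5$.

### New results

**Theorem 1.**

(a) Every right-angled Artin group on $m$ generators embeds as an undistorted subgroup of $PJ_n$ for $n=m2^{m+1}$.

(b) Every right-angled Coxeter group on $m$ generators embeds as an undistorted subgroup of $J_n$ for $n=m2^{2m+1}$.

(c) A group embeds in some cactus group whenever it has a normal subgroup of $2$-power index that embeds in a right-angled Artin group.

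**Theorem 2.** Let $n\ge5$.

(a) Conjugation gives an isomorphism $\widehat J_{n+1}\cong\operatorname{Aut}(PJ_n)$. In particular, $\operatorname{Out}(PJ_n)\cong S_{n+1}$.

(b) The group $J_n$ is complete: conjugation gives an isomorphism $J_n\cong\operatorname{Aut}(J_n)$.

(c) If $n\ge6$ and $PJ_n\le G\le\widehat J_{n+1}$, then every injective homomorphism $G\to\widehat J_{n+1}$ is conjugation by a unique element. Hence $G$ is co-Hopfian and $\operatorname{Out}(G)\cong N_{S_{n+1}}(\pi G)/\pi G$.

Parts (a) and (b) of Theorem 2 both fail for $n=4$ (Section 8).

Theorem 1 is proved in Section 2. The proof of Theorem 2 follows the pattern of Ivanov's work on mapping class groups [I], with certain hyperplanes of a cube complex in place of curves. Proposition 5.2 is an analogue of the finite rigid sets of Aramayona and Leininger [AL].

## 2. Proof of Theorem 1

We use three known results.

**(E1)** [Mos; BCL, §2] Let $D_n$ be the right-angled Coxeter group with generators $\tau_I$, for $I\subset\{1,\dots,n\}$ with $|I|\ge2$, where $\tau_I$ and $\tau_{I'}$ commute when $I,I'$ are nested or disjoint. Recording the set of strands reversed by each letter of a word defines an injective homomorphism $d\colon PJ_n\to D_n$. The length of $d(g)$ is at most the length of $g$ in $J_n$.

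**(E2)** [BCL, §§2–3] Suppose a collection of intervals contains $[p+q-r,p+q-m]$ whenever it contains $[m,r]\subset[p,q]$. Then the corresponding generators, with the cactus relations among them, present a subgroup of $J_n$. This subgroup is isometrically embedded, because the moves of [BCL, §2] that reduce a word to minimal length stay within the collection.

**(E3)** For a finite tree $Y$, let $G(Y)$ be the right-angled Artin group on the vertices of $Y$ in which *non-adjacent* vertices commute. Every right-angled Artin group on $m$ generators is an undistorted subgroup of some $G(Y)$, by Kim and Koberda [KiKo]. One can take $Y$ to have at most $m2^{m-1}$ vertices, by Lee and Lee [LL].

**Lemma 2.1.** If the tree $Y$ has $t$ vertices, then $G(Y)$ is an undistorted subgroup of $PJ_{4t-1}$.

*Proof.* Root $Y$ and list its vertices so that parents precede children. To each vertex $v$ in turn assign three real intervals, its *blocks*:
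$$A_v=(c_v-2r_v,\,c_v-r_v),\quad B_v=(c_v-r_v,\,c_v+r_v),\quad C_v=(c_v+r_v,\,c_v+2r_v).$$
For the root take $c_v=0$ and $r_v=1$. If $w$ has parent $v$, put $c_w=c_v-r_v$. Then take $r_w>0$ so small that $[c_w-2r_w,c_w+2r_w]$ contains no earlier endpoint except $c_w$.

The $4t$ endpoints are distinct. Regard the $4t-1$ gaps between them as strands, and each block as a set of strands.

Fix $v$ and drop the subscripts. Reverse successively the strands in $A\cup B$, $A\cup C$, $B\cup C$, and do this twice. With bars denoting reversal, the strands move as follows:
$$ABC\to\bar B\bar AC\to\bar B\bar CA\to CBA\to C\bar A\bar B\to A\bar C\bar B\to ABC.$$
Each reversed set is consecutive when it is reversed. We obtain $g_v\in PJ_{4t-1}$ with
$$d(g_v)=(\tau_{A_v\cup B_v}\,a_v\,b_v)^2,\qquad a_v=\tau_{A_v\cup C_v},\quad b_v=\tau_{B_v\cup C_v}.$$
The $3t$ generators of $D_{4t-1}$ occurring here are distinct, and $a_v$ does not commute with $b_v$.

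Let $v$ precede $w$.

- If $v$ is not the parent of $w$, then the blocks of $w$ all lie in one block of $v$, or all miss the blocks of $v$. So $g_v$ and $g_w$ commute, by (E1).
- If $v$ is the parent of $w$, then each of $A_w\cup C_w$ and $B_w\cup C_w$ meets $A_v$, meets $B_v$, and misses $C_v$. So neither of $a_w,b_w$ commutes with either of $a_v,b_v$.

Thus $v\mapsto g_v$ defines a homomorphism $G(Y)\to PJ_{4t-1}$. Compose it with $d$ and with the retraction of $D_{4t-1}$ that kills all generators except the $a_v$ and $b_v$. The composite sends $v$ to $(a_vb_v)^2$.

Substitute this into a geodesic word of length $L$ in $G(Y)$. Two successive occurrences of $a_v$ in the result are separated by $b_v$, unless they come from a subword $v^{-1}uv$ with no $v^{\pm1}$ in $u$. In that case $u$ involves a neighbour $w$ of $v$, because the word is geodesic, so they are separated by $a_w$. The same reasoning applies to $b_v$.

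By the solution of the word problem in right-angled Coxeter groups, the resulting word of length $4L$ is geodesic. By (E1), our homomorphism is injective and its image is undistorted. ∎

The wreath product in the next lemma is familiar from the study of torsion in cactus groups [BCL, G, K].

**Lemma 2.2.** Let $K$ have index $2$ in $G$. If $K$ embeds in $J_n$, then $G$ embeds in $J_{2n}$. If $K$ is finitely generated and undistorted in $J_n$, then $G$ is undistorted in $J_{2n}$.

*Proof.* Apply (E2) to the collection consisting of $[1,2n]$ and all subintervals of $[1,n]$ and of $[n+1,2n]$. This gives an undistorted subgroup $J_n\wr\mathbb Z/2$ of $J_{2n}$.

The Kaloujnine–Krasner embedding $G\to K\wr\mathbb Z/2$ restricts on $K$ to $k\mapsto(k,uku^{-1})$, for a fixed $u\in G\setminus K$. Its first coordinate shows that $K$ is undistorted in $J_n\wr\mathbb Z/2$ if it is undistorted in $J_n$. The same then holds for $G$. ∎

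*Proof of Theorem 1.* Part (a) follows from (E3), Lemma 2.1 and the isometric inclusions $J_k\le J_{k+1}$ given by (E2).

A finite $2$-group has a chain of subgroups down to the trivial group with all indices equal to $2$. So (c) follows from (a) and Lemma 2.2.

For (b), let $W$ be a right-angled Coxeter group with generators $w_1,\dots,w_m$. Let $A$ be the right-angled Artin group on the same graph, with generators $\alpha_i$. As in [DJ], form $A\rtimes(\mathbb Z/2)^m$, where the $i$-th involution $\varepsilon_i$ inverts $\alpha_i$ and fixes the other generators. The assignments
$$w_i\mapsto\alpha_i\varepsilon_i\qquad\text{and}\qquad\alpha_i\mapsto w_i,\quad\varepsilon_i\mapsto1$$
define homomorphisms exhibiting $W$ as a retract of this group, hence as an undistorted subgroup. Now apply (a) to $A$, and apply Lemma 2.2 $m$ times. ∎

## 3. The cube complex

From now on $N=n+1\ge6$, $\Gamma=PJ_n$, $\widehat J=\widehat J_N$ and $M_N=\overline M_{0,N}(\mathbb R)$. A subscript on a group denotes a stabiliser.

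A *split* is a partition of $[N]=\{1,\dots,N\}$ into two parts of size at least $2$. We name a split by either of its parts. It is *thin* if a part has size $2$, and *thick* otherwise.

Two splits are *incompatible* if each part of one meets each part of the other. The four intersections are then called *quadrants*. Otherwise the splits are *compatible*; this includes equal splits. If two splits are named by parts that both avoid some element, then compatible means nested or disjoint.

A *dihedral order* is a cyclic order on $[N]$ up to reversal. Its *diagonals* are the splits whose parts are arcs. To *flip* along a diagonal is to reverse either of its two arcs.

We use the standard description of the closed $(N-3)$-manifold $M_N$ [D, DJS1, DJS2, HK]. It is tiled by associahedra, one for each dihedral order. Let $X$ be its universal cover, with the dual cell structure.

**(X1)** $X$ is a CAT(0) cube complex. Each vertex $x$ has a dihedral order $o(x)$, and each hyperplane $H$ is labelled by a split $\ell(H)$. Edges inherit the labels of their hyperplanes. The edges at $x$ correspond bijectively to the diagonals of $o(x)$, and traversing an edge flips the order along its label. Edges at $x$ span a cube exactly when their labels are pairwise compatible.

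**(X2)** $\widehat J$ is the group of all lifts to $X$ of the action of $S_N$ on $M_N$. It acts on orders and labels through $\pi$. If $\sigma o(x)=o(y)$, then exactly one $g\in\widehat J$ has $\pi(g)=\sigma$ and $gx=y$. There is a base vertex $x_0$ with order $(1,\dots,N)$ such that $s_{p,q}x_0$ is the neighbour of $x_0$ along the edge labelled $[p,q]$, except that $s_{1,n}$ fixes $x_0$.

**(X3)** The hyperplanes labelled $A$ are the components of the preimage of the boundary divisor $M_{|A|+1}\times M_{N-|A|+1}$. So for such a hyperplane $\Gamma_H\cong PJ_{|A|}\times PJ_{N-|A|}$. The intersection of $k$ distinct pairwise crossing hyperplanes is a contractible $(N-3-k)$-manifold, on which the intersection of their $\Gamma$-stabilisers acts freely and cocompactly.

In particular $\Gamma$ is torsion-free. We call edges and hyperplanes thick or thin according to their labels. A hyperplane is *adjacent* to the vertices of its carrier. We write $H(x,I)$ for the hyperplane adjacent to $x$ with label $I$.

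We use the following standard facts about CAT(0) cube complexes (see [W]).

- Carriers are convex.
- Finitely many pairwise intersecting convex subcomplexes have a common vertex (the Helly property).
- Hyperplanes with disjoint carriers are separated by a third hyperplane.
- A local isometry between CAT(0) cube complexes is an embedding with convex image.
- A hyperplane separating the nearest-vertex projections of two vertices to a convex subcomplex also separates the two vertices.

**Lemma 3.1.**

(a) Crossing hyperplanes have distinct compatible labels. Two distinct hyperplanes adjacent to a common vertex cross if and only if their labels are compatible.

(b) Let $H$ be adjacent to $x$. If some path from $x$ to $y$ has all labels compatible with $\ell(H)$, then $H$ is adjacent to $y$. Conversely, if $H$ is adjacent to $y$, then every geodesic from $x$ to $y$ has this property.

(c) If $\gamma\in\Gamma$ and $H$ is adjacent to both $x$ and $\gamma x$, then $\gamma H=H$.

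*Proof.* Part (a) follows from (X1). The first half of (b) follows from (X1) by induction along the path, and the second from convexity of the carrier. In (c), the hyperplanes $H$ and $\gamma H$ are adjacent to $\gamma x$ and have the same label. ∎

## 4. Recognising thick hyperplanes algebraically

We need a theorem of Minasyan and Osin [MO, Theorem 2.12]. Let $W$ be a right-angled Coxeter group with at least two generators and connected non-commutation graph. If a subgroup of $W$ lies in no proper parabolic subgroup, then it is virtually cyclic or acylindrically hyperbolic.

Recall also that acylindrical hyperbolicity passes to finite-index subgroups, forces the centre to be finite, and excludes direct products of two infinite groups [MO, §3.2].

**Lemma 4.1.** If $P\le\Gamma$ is a direct product of two infinite groups, then $P$ stabilises a thick hyperplane.

*Proof.* For a vertex $x$, consider the set $\mathcal S$ of labels occurring on geodesics from $x$ to the points of $Px$. Choose $x$ so that $|\mathcal S|$ is minimal.

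*Step 1: the incompatibility graph on $\mathcal S$ has at least two components with more than one element.*

Let $D$ be the right-angled Coxeter group generated by all splits, with compatible splits commuting. For a set of splits $\mathcal S'$, let $D(\mathcal S')$ be the subgroup it generates. By (X1), reading labels along paths from $x$ gives a local isometry from $X$ to the Davis complex of $D$. So we may regard $X$ as a convex subcomplex with $x=1$, and $\Gamma$ as a subgroup of $D$. Then $P\le D(\mathcal S)$.

Suppose that $P\le gD(\mathcal S')g^{-1}$ with $\mathcal S'\subsetneq\mathcal S$. Let $y$ be the projection of the vertex $g$ to $X$. For $p\in P$, every hyperplane separating $y$ from $py$ separates $g$ from $pg$, so its label is in $\mathcal S'$. This contradicts the choice of $x$. Thus $P$ lies in no proper parabolic subgroup of $D(\mathcal S)$.

Now $D(\mathcal S)$ is the direct product of the groups generated by the components. Since $P$ is infinite, some component $\mathcal S_1$ has more than one element. If it were the only one, the torsion-free group $P$ would project injectively to $D(\mathcal S_1)$, with image in no proper parabolic subgroup. This contradicts the theorem of Minasyan and Osin. Let $\mathcal S_2$ be a second such component.

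*Step 2: some thick split is compatible with every member of $\mathcal S$.*

Choose incompatible $S,S'\in\mathcal S_2$. Each member of $\mathcal S_1$ has a part inside a part of $S$, and splits with parts inside opposite parts of $S$ are compatible. By connectedness, one part $B$ of $S$ contains a part of every member of $\mathcal S_1$. Define the part $B'$ of $S'$ similarly.

Pick $r\notin B\cup B'$, and name every split by its part avoiding $r$. The members of $\mathcal S_1$ are then subsets of $B\cap B'$. Let $U$ be their union. It has at least three elements, and its complement contains three quadrants of $S,S'$. So $U$ is a thick split.

Let $V\in\mathcal S$. If $V$ lies in a member of $\mathcal S_1$, then $V\subset U$. Otherwise each member of $\mathcal S_1$ is contained in $V$ or disjoint from $V$. By connectedness, the same alternative holds for all members. In every case $V$ is compatible with $U$.

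*Step 3: $U$ is a diagonal of $o(x)$.*

Let $U_1,\dots,U_k$ be the maximal arcs of $o(x)$ contained in $U$. Each $V\in\mathcal S_1$ occurs on a path from $x$ with labels in $\mathcal S$. By moving this path across squares, we can bring its $\mathcal S_1$-labels to the front.

Along this initial segment every flip reverses an arc inside $U$, so the maximal arcs of $U$ remain the sets $U_j$. Hence $V$ lies in a single $U_j$. Connectedness of $\mathcal S_1$ gives $k=1$.

By Lemma 3.1(b,c), $P$ stabilises $H(x,U)$. ∎

**Lemma 4.2.** Let $H,H'$ be thick hyperplanes. The cohomological dimension of $\Gamma_H\cap\Gamma_{H'}$ is $N-4$ if $H=H'$, is $N-5$ if they cross, and is at most $N-6$ otherwise.

*Proof.* The first two cases follow from (X3). Suppose $H$ and $H'$ are disjoint. Among $H'$ and the finitely many hyperplanes separating $H$ from $H'$, choose $K$ such that no hyperplane separates $H$ from $K$. A finite-index subgroup of $\Gamma_H\cap\Gamma_{H'}$ stabilises $K$, so it suffices to bound the dimension of $\Gamma_H\cap\Gamma_K$.

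The hyperplanes $H$ and $K$ are adjacent to a common vertex $x$, and their labels are incompatible diagonals of $o(x)$. Since $H$ is thick, each part of $\ell(H)$ contains a quadrant with at least two elements. Call these quadrants $Q$ and $Q'$. They are arcs of $o(x)$.

A split compatible with both $\ell(H)$ and $\ell(K)$ has a part inside a part of $\ell(H)$, and a part inside a part of $\ell(K)$. These must be the same part, since otherwise a quadrant would be empty. So the split has a part inside a quadrant, and is therefore compatible with $Q$ and $Q'$.

By Lemma 3.1(b,c), the group $\Gamma_H\cap\Gamma_K$ stabilises $H$, $H(x,Q)$ and $H(x,Q')$. These are three distinct pairwise crossing hyperplanes, so (X3) gives the bound. ∎

In particular, distinct thick hyperplanes have non-commensurable stabilisers.

**Corollary 4.3.** The centraliser of $\Gamma$ in $\widehat J$ is trivial.

*Proof.* If $c$ centralises $\Gamma$, then $\Gamma_{cH}=\Gamma_H$, so $cH=H$ for every thick $H$. The permutations fixing all thick splits form a normal subgroup of $S_N$ not containing $A_N$, so $\pi(c)=1$. Finally, $\Gamma$ is centreless [BCL, Theorem D]. ∎

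**Proposition 4.4.** Let $\varphi\colon\Gamma\to\widehat J$ be an injective homomorphism. For each thick hyperplane $H$ there is a unique thick hyperplane $\Phi H$ such that $\varphi(\Gamma_H)$ is commensurable with $\Gamma_{\Phi H}$. The map $\Phi$ is injective, takes crossing pairs to crossing pairs, and satisfies $\Phi(\gamma H)=\varphi(\gamma)\Phi H$. If $\ell(H)$ has a part of size $3$, so does $\ell(\Phi H)$.

*Proof.* By (X3), the group $\Gamma_H\cap\varphi^{-1}(\Gamma)$ has a finite-index subgroup $P$ that is a direct product of two infinite groups. By Lemma 4.1, $\varphi(P)$ stabilises a thick hyperplane $H'$.

The aspherical $(N-4)$-manifolds $H/P$ and $H'/\varphi(P)$ are homotopy equivalent, and the first is closed. So the second has non-zero top homology mod $2$, and is closed too. Hence $\varphi(P)$ has finite index in $\Gamma_{H'}$. Put $\Phi H=H'$.

Uniqueness, injectivity and preservation of crossing follow from Lemma 4.2. Equivariance follows from uniqueness.

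Finally, $PJ_3\cong\mathbb Z$, whereas $PJ_k$ is torsion-free and acylindrically hyperbolic for $k\ge4$ [G]. So $\ell(H)$ has a part of size $3$ exactly when some finite-index subgroup of $\Gamma_H$ has infinite centre. This property is a commensurability invariant. ∎

## 5. Rigidity at one vertex

In Sections 5 and 6 we assume $N\ge7$, and fix $\varphi$ and $\Phi$ as in Proposition 4.4.

Given a vertex $x$, use $o(x)$ to identify $[N]$ with $\mathbb Z/N$, and put $T_i=\{i-1,i,i+1\}$. Say that residues $i,j$ are *joined* if $T_i\cap T_j=\emptyset$, that is, if their cyclic distance is at least $3$. This makes $\mathbb Z/N$ a graph. Since $N\ge7$,

$(\ast)$ a set of residues with no two joined lies among three consecutive residues.

For a split $S$, let $\mathcal I(S)$ be the set of $i$ such that $T_i$ is incompatible with $S$. Note that a thick split is compatible with a $3$-element set exactly when that set lies in one of its parts.

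**Lemma 5.1.**

(a) If $S$ is incompatible with a thick diagonal $I$ of $o(x)$, then each part of $I$ contains some $T_i$ with $i\in\mathcal I(S)$.

(b) For every split $S$, the set $\mathcal I(S)$ is non-empty and connected. If $S,S'$ are incompatible, then $\mathcal I(S)\cup\mathcal I(S')$ is connected.

(c) If $\mathcal I(S)\subset\mathcal I(\{1,2\})$, then $S=\{1,2\}$.

*Proof.* (a) A part of $I$ is an arc meeting both parts of $S$, so it contains some $T_i$ meeting both. The complement of $T_i$ contains the other part of $I$, so it also meets both.

(b) Applying (a) with $I=T_i$ shows that $\mathcal I(S)$ has no isolated vertex.

Call $\{i,i+1,j,j+1\}$ a *frame* if $i,j$ are joined. A frame is connected: $i+1$ is joined to $j+1$, and since $N\ge7$, either $i$ is joined to $j+1$ or $i+1$ is joined to $j$. If a residue $k$ is outside a frame and joined to none of its elements, then the frame is $\{k\pm1,k\pm2\}$. For a given frame there is at most one such $k$. Consequently, any set that contains a frame and has no isolated vertex is connected.

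There are four cases for $S$.

- If $S=\{a,a+1\}$, then $\mathcal I(S)=\{a-1,a+2\}$, which is connected.
- If $S=\{a,a+2\}$, then $\mathcal I(S)$ is the frame $\{a-1,a,a+2,a+3\}$.
- If $S=\{a,b\}$ with $a,b$ joined, then $\mathcal I(S)$ contains the frame $\{a,a+1,b,b+1\}$.
- If $S$ is thick, call $i$ a *cut* when $i$ and $i+1$ lie in different parts. Then $i,i+1\in\mathcal I(S)$. If no two cuts were joined, $(\ast)$ would put all but two elements in the same part. So $\mathcal I(S)$ contains a frame.

This proves the first assertion. It also proves the second, unless $S$ and $S'$ are both pairs of consecutive residues. In that case they are $\{a,a+1\}$ and $\{a+1,a+2\}$, and the union is the frame $\{a-1,a,a+2,a+3\}$.

(c) By the list, $S=\{a,a+1\}$ and $\{a-1,a+2\}=\{0,3\}$. Since $N\ge7$, this forces $a=1$. ∎

**Proposition 5.2.** For each vertex $x$ there is a unique $g_x\in\widehat J$ such that $\Phi H=g_xH$ for all thick hyperplanes $H$ adjacent to $x$.

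*Proof.* For a thick diagonal $I$ of $o(x)$, let $\lambda(I)$ be the label of $\Phi H(x,I)$. By Proposition 4.4 and Lemma 3.1(a), $\lambda$ takes distinct compatible diagonals to distinct compatible thick splits. Also, $\lambda(T_i)$ has a $3$-element part $L_i$.

*Step 1: $\lambda$ is induced by a permutation.*

If $i,j$ are joined, then $L_i\cap L_j=\emptyset$. So by $(\ast)$, for each $a\in[N]$ the set $\{i:a\in L_i\}$ lies among three consecutive residues. The sizes of these $N$ sets add up to $3N$, so each equals $T_{c(a)}$ for some residue $c(a)$. Thus $L_i=c^{-1}(T_i)$, and
$$c^{-1}(i-1)=L_i\setminus L_{i+1}.$$
We show that this set has at most one element.

For $4\le k\le N-3$, let $I_k$ be the arc of length $k$ starting at $i-1$. The complement of $I_{N-3}$ is some $T_j$. Name the splits
$$\lambda(T_i),\ \lambda(I_4),\ \dots,\ \lambda(I_{N-3})$$
by their parts disjoint from $L_j$. We get $N-5$ distinct subsets of an $(N-3)$-element set. They have size at least $3$ and are pairwise nested or disjoint.

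A nested-or-disjoint family of subsets of size at least $2$ in an $(N-3)$-element set has at most $N-4$ members. We can enlarge our family by adding a pair inside each minimal member, so it has only one minimal member. It is therefore a chain, with sizes $3,4,\dots,N-3$.

Hence exactly one of the sets $\lambda(I_k)$ has size $4$, and it contains $L_i$. The same argument with $T_{i+1}$ in place of $T_i$, and the same arcs $I_k$, shows that it contains $L_{i+1}$. So $|L_i\setminus L_{i+1}|\le1$.

It follows that $c$ is a bijection, and $\sigma=c^{-1}$ satisfies $L_i=\sigma T_i$. Now let $I$ be any thick diagonal. For each $T_i$ inside a part of $I$, the set $\sigma T_i$ lies in a part of $\lambda(I)$. Consecutive triples overlap, so $\sigma$ sends each part of $I$ into a part of $\lambda(I)$. Thus $\lambda(I)=\sigma I$.

*Step 2: the image hyperplanes are adjacent to a common vertex.*

Choose $u\in\widehat J$ with $\pi(u)=\sigma$, and put $H_I=u^{-1}\Phi H(x,I)$. Then $H_I$ has label $I$, and $H_I$ meets $H_{I'}$ whenever $I,I'$ are compatible.

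Let $K$ be any hyperplane. The hyperplanes $H_{T_i}$ with $i\in\mathcal I(\ell(K))$ are disjoint from $K$. By Lemma 5.1(b) their union is non-empty and connected, so it lies in one open half-space of $K$, which we call $K^+$. By Lemma 5.1(a),
$$H_I\subset K^+\quad\text{whenever $I$ is incompatible with }\ell(K).\tag{1}$$

Suppose $H_I$ and $H_{I'}$ have disjoint carriers. Take a longest sequence
$$H_I=K_0,\ K_1,\ \dots,\ K_m,\ K_{m+1}=H_{I'}$$
of pairwise disjoint hyperplanes in which each $K_t$, $1\le t\le m$, separates $K_{t-1}$ from $K_{t+1}$. Then $m\ge1$. No hyperplane separates consecutive members, so their carriers meet and their labels are incompatible.

By (1), $K_0\subset K_1^+$ and $K_{m+1}\subset K_m^+$. So there is $t$ with $1\le t<m$ such that $K_{t-1}\subset K_t^+$ and $K_{t+2}\subset K_{t+1}^+$. The open half-spaces $K_t^+$ and $K_{t+1}^+$ are then disjoint.

Consider the union of the $H_{T_i}$ over $i\in\mathcal I(\ell(K_t))\cup\mathcal I(\ell(K_{t+1}))$. It lies in $K_t^+\cup K_{t+1}^+$ and meets both half-spaces. But it is connected by Lemma 5.1(b), a contradiction.

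By the Helly property, some vertex $y$ is adjacent to every $H_I$.

*Step 3: existence and uniqueness.*

Every $T_i$ is an arc of $o(y)$, and hence so is every $T_i\cap T_{i+1}=\{i,i+1\}$. Thus $o(y)=o(x)$, and $y=\gamma x$ for some $\gamma\in\Gamma$. The element $g_x=u\gamma$ has the required property.

For uniqueness, suppose $g$ stabilises every thick hyperplane adjacent to $x$. Then $\pi(g)$ preserves every $T_i$, so $\pi(g)=1$. By Lemma 3.1(b), any label $S$ on a geodesic from $x$ to $gx$ has $\mathcal I(S)=\emptyset$. By Lemma 5.1(b) there is no such split. So $gx=x$ and $g=1$. ∎

Uniqueness and the equivariance of $\Phi$ give
$$\varphi(\gamma)=g_{\gamma x}\,\gamma\,g_x^{-1}\qquad(\gamma\in\Gamma).\tag{2}$$

## 6. Proof of Theorem 2 for $n\ge6$

**Proposition 6.1.** The element $g_x$ does not depend on $x$.

*Proof.* Let $x,y$ be joined by an edge labelled $B$, and put $h=g_x^{-1}g_y$. We show that $h=1$.

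The element $h$ stabilises every thick hyperplane adjacent to both $x$ and $y$. These are the $H(x,I)$ with $I$ thick and compatible with $B$. Let $C$ be the set of vertices adjacent to all of them. Then $x,y\in C$ and $hC=C$.

Let $\mathcal C$ be the set of splits compatible with all these diagonals $I$. By Lemma 3.1(b), geodesics from $x$ to vertices of $C$ have all their labels in $\mathcal C$.

*Thin edges.* Say $B=\{1,2\}$. By Lemma 5.1(c), $\mathcal C=\{B\}$, so $C=\{x,y\}$.

If $hy=x$, then $g_yy=g_xx$. So $\Phi$ maps the set of thick hyperplanes at $x$ and the set of thick hyperplanes at $y$ onto the same set. This is impossible, because $\Phi$ is injective and $H(x,T_0)$ is not adjacent to $y$.

Hence $hx=x$. The permutation $\pi(h)$ is a symmetry of $o(x)$ preserving $T_4$ and $T_5$. It therefore fixes $4$ and $5$, and is trivial. So $h=1$.

*Two observations on thick edges.* Let $B$ be thick. A pair of consecutive elements in either part of $B$ labels an edge at $x$ that spans a square with $xy$. By the thin case, the side of this square opposite to $xy$ gives the same element $h$. By repeating this move we can put the two parts of $B$ in arbitrary orders. So $\pi(h)$ preserves every $3$-element subset of either part. Hence:

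(i) $\pi(h)$ fixes pointwise each part of $B$ that has at least four elements.

Next let $S\in\mathcal C$ with $S\ne B$. Then $S$ has a part $E$ properly contained in a part of $B$. Write the latter as an arc $\{1,\dots,m\}$. Some $T_i$ in this arc contains both an element of $E$ and an element outside $E$. Compatibility forces $E\subsetneq T_i$, so $E=\{a,b\}$ with $a<b$.

By compatibility again, $a$ and $b$ belong to exactly the same triples $T_i$ of the arc. The triples containing $a$ are those with $\max(2,a-1)\le i\le\min(m-1,a+1)$. So $b\le3$ and $a\ge m-2$. Hence:

(ii) a member of $\mathcal C$ other than $B$ is a pair inside a $3$-element part of $B$, or the middle pair of a $4$-element part of $B$.

*Both parts of $B$ have at least four elements.* By (i), $h\in\Gamma$. By (ii), the members of $\mathcal C$ are pairwise compatible, so $C$ lies in a cube and is finite. Since $\Gamma$ is torsion-free and acts freely, $h=1$.

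*One part of $B$ has three elements.* The group $\widehat J$ is transitive on such oriented edges. After precomposing $\varphi$ with a conjugation, we may assume $x=x_0$ and $B=\{1,2,3\}$. Then $y=s_{1,3}x$. By (E2), the group $Z=\langle s_{1,2},s_{2,3},s_{1,3}\rangle$ is a copy of $J_3$, which is infinite dihedral.

We claim that $h\in Z$. By (ii), the labels on a geodesic from $x$ to $hx$ are subsets of $\{1,2,3\}$, or possibly $\{5,6\}$ when $N=7$. The label $\{5,6\}$ is compatible with the others, so it occurs at most once. By (i), the elements $4$ and $5$ are consecutive in $o(hx)$, so it does not occur at all.

Hence $hx=kx$ for some $k\in Z$. Now $\pi(k^{-1}h)$ is a symmetry of $o(x)$ fixing $4,\dots,N$, so it is trivial. Thus $h=k$, as claimed.

Consider the element
$$z=s_{1,3}s_{1,2}s_{2,3}s_{1,2}\in Z\cap\Gamma,\qquad z^2=(s_{2,3}s_{1,2})^3.$$
It has infinite order. These words give paths of thin edges from $y$ to $zx$ and from $x$ to $z^2x$. So $g_{zx}=g_y$ and $g_{z^2x}=g_x$. By (2),
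$$\varphi(z)=g_x(hz)g_x^{-1},\qquad\varphi(z^2)=g_xz^2g_x^{-1}.$$
Thus $(hz)^2=z^2$. In the infinite dihedral group, an element of infinite order has at most one square root. Therefore $h=1$. ∎

*Proof of Theorem 2 for $n\ge6$.* Let $\Gamma\le G\le\widehat J$, and let $\varphi\colon G\to\widehat J$ be injective. By Proposition 6.1 and (2), we can compose $\varphi$ with a conjugation so that it becomes the identity on $\Gamma$. For $k\in G$ and $\gamma\in\Gamma$ we then have
$$\varphi(k)\gamma\varphi(k)^{-1}=\varphi(k\gamma k^{-1})=k\gamma k^{-1}.\tag{3}$$
Corollary 4.3 gives $\varphi(k)=k$, and also shows that the conjugating element is unique.

Conjugate subgroups have the same finite index, so $G$ is co-Hopfian. Moreover $\operatorname{Aut}(G)\cong N_{\widehat J}(G)$. This proves (c). Parts (a) and (b) follow, because $\Gamma$ is normal in $\widehat J$ and $S_n$ is self-normalising in $S_{n+1}$. ∎

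## 7. Proof of Theorem 2 for $n=5$

Here $N=6$. Besides Mostow–Prasad rigidity, we use the following classical results.

- Every automorphism of the fundamental group of a closed orientable Haken $3$-manifold is induced by a homeomorphism [Wa].
- The JSJ tori of such a manifold are unique up to isotopy [JS].
- An orientable cusped hyperbolic $3$-orbifold has volume at least $0.0845$ [Me]. Hence a non-cocompact lattice in $\operatorname{Isom}(\mathbb H^3)$ has covolume at least $0.0422$.

### The geometry

Distinct thick splits of $[6]$ are incompatible, so the thick hyperplanes are pairwise disjoint. They cut $X$ into *regions*, which are the vertices of a dual tree. Flips along thin diagonals connect all dihedral orders, so $\Gamma$ is transitive on regions. Let $R$ be the region containing $x_0$, and let $\Lambda$ be its stabiliser in $\widehat J$.

Each thick hyperplane $H$ is a Euclidean plane tiled by squares, on which $\Gamma_H\cong\mathbb Z^2$ acts by translations. The stabiliser of $H$ in $\widehat J$ acts faithfully on $H$. Indeed, an element acting trivially preserves every pair inside a part of $\ell(H)$. So it lies in $\Gamma$, which acts freely.

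The region $R$ has a well-known hyperbolic structure (see [KNY]). The $3$-dimensional associahedron has six thin pentagonal faces and three thick square faces. Deleting the squares leaves a triangular bipyramid without its three equatorial vertices. Identify this, compatibly with its twelve symmetries, with the right-angled hyperbolic bipyramid whose equatorial vertices are ideal.

The tiles of $R$ are glued by reflections, namely conjugates of $s_{1,2}$, with four tiles around each edge. So $R\cong\mathbb H^3$, and $\Lambda$ is a non-cocompact lattice. It is transitive on tiles, with tile stabilisers of order $12$.

The bipyramid consists of two octants of the regular ideal octahedron, whose volume is $3.6638\ldots$. So $\Lambda$ has covolume $3.6638\ldots/48=0.0763\ldots$. This is less than $2\cdot0.0422$, so **$\Lambda$ is a maximal discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$.**

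Now let $G$ be $\Gamma$ or $J_5$, and let $\varphi\in\operatorname{Aut}(G)$.

### Step 1: we may assume $\varphi(G_R)=G_R$

Choose a characteristic finite-index subgroup $G^0$ of $G$ that lies in $\Gamma$, preserves orientation, and acts on the dual tree without inversions. The closed manifold $X/G^0$ consists of finite-volume hyperbolic pieces glued along tori. So it is Haken, and this is its JSJ decomposition.

Hence $\varphi(G^0_R)=G^0_{R'}$ for some region $R'$. The group $G^0_{R'}$ is non-abelian and edge stabilisers in $\Gamma$ are abelian, so it fixes only one vertex of the tree. Its normaliser in $G$ is therefore $G_{R'}$, and the same holds for $R$. Thus $\varphi(G_R)=G_{R'}$. After composing with an inner automorphism, we have $R'=R$.

### Step 2: we may assume $\varphi$ is the identity on $G_R$

By Mostow–Prasad rigidity, $\varphi|_{G_R}$ is conjugation by an isometry $a$ of $\mathbb H^3$ normalising $G_R$.

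If $G=\Gamma$, then the normaliser of $\Gamma_R$ in $\operatorname{Isom}(\mathbb H^3)$ is discrete and contains $\Lambda$. By maximality, $a\in\Lambda$.

Let $G=J_5$. Then $G_R$ is transitive on the tiles of $R$. The thick hyperplanes at $x_0$ have labels $[1,3]$, $[2,4]$ and $[3,5]$. The elements $s_{1,4},s_{1,5}\in G_R$ carry the first to the second and third. So $G_R$ has only one cusp.

Consequently there is a unique maximal $G_R$-invariant packing by horoballs centred at the parabolic points. It is preserved by $a$. It is also preserved by $\Lambda$, since it is obtained by uniformly expanding a $\Lambda$-invariant packing. The symmetry group of the packing is closed and preserves a countable dense set of ideal points, so it is discrete. By maximality it equals $\Lambda$, so $a\in\Lambda$. Moreover, $\pi(a)$ normalises $\pi(G_R)=S_5$, so $a\in J_5$.

In both cases conjugation by $a$ is an automorphism of $G$, and we compose $\varphi$ with its inverse.

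### Step 3: $\varphi$ is now the identity

Let $H$ be a thick hyperplane bounding $R$. Then $\varphi$ is the identity on $\Gamma_H\cap\Gamma_R$, which has index at most $2$ in $\Gamma_H$. So $\Phi H=H$ in Proposition 4.4, and $\varphi(\Gamma_H)$ stabilises $H$.

The abelian group $\varphi(\Gamma_H)$ contains the rank-two group of translations $\Gamma_H\cap\Gamma_R$, so it acts on $H$ by translations. For $\gamma\in\Gamma_H$ we have $\varphi(\gamma)^2=\varphi(\gamma^2)=\gamma^2$. Translations with equal squares are equal, and the action is faithful, so $\varphi(\gamma)=\gamma$.

Each such $\Gamma_H$ contains an element exchanging the two sides of $H$, namely a $\widehat J$-conjugate of $s_{1,3}s_{1,2}s_{2,3}s_{1,2}$. Since the dual tree is connected, $\Gamma$ is generated by $\Gamma_R$ and these groups $\Gamma_H$. So $\varphi$ is the identity on $\Gamma$. By (3) and Corollary 4.3, it is the identity on $G$.

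Thus every automorphism of $PJ_5$ is conjugation by an element of $\widehat J_6$, and every automorphism of $J_5$ is inner. Together with Corollary 4.3, this completes the proof of Theorem 2. ∎

## 8. The bound $n\ge5$ is sharp

The group $PJ_4$ is the fundamental group of the connected sum of five projective planes [D], so $\operatorname{Out}(PJ_4)$ is infinite.

By [BCL, Appendix A], with $a=s_{1,2}$, $b=s_{1,3}$ and $c=s_{1,4}$,
$$J_4=\langle a,b,c\mid a^2,\ b^2,\ c^2,\ (ac)^4,\ (abcb)^2\rangle.$$
Exchanging $a$ and $c$ preserves the relators up to cyclic permutation, so it defines an automorphism. It acts non-trivially on the abelianisation $(\mathbb Z/2)^3$, so it is not inner.
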